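\documentclass[letterpaper, oneside]{amsart}

\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\act}[1]{{}^{#1}}
\newcommand{\cl}[1]{\overline{#1}}
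\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\title[Classes of Deligne-Lusztig varieties and their analogues]{Short proofs for the classes of Deligne-Lusztig varieties and their analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Kim's formulas for the Chow class of a Deligne-Lusztig variety and of its analogues attached to a regular semisimple or a regular unipotent element. We also reprove his theorem that the Deligne-Lusztig classes form a basis once the prime-to-$p$ part of $|G^F|$ is inverted. The two analogues are treated by one argument, which in good characteristic gives the class for every regular element.
\end{abstract}

\maketitle

\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\kk$ of characteristic $p\geq 0$, with Weyl group $W$ and flag variety $\B$. When $G$ carries a Frobenius morphism $F$, each $w\in W$ determines a Deligne-Lusztig variety $X(w)\subset\B$ \cite{dl}. Letting an element $g\in G$ play the role of $F$ gives another variety $\Y_{w,g}\subset \B$.

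Kim \cite{kim} expressed the classes of $\cl{X(w)}$, $\cl{\Y_{w,\bs}}$ and $\cl{\Y_{w,\bu}}$ in terms of Schubert classes, where $\bs$ is regular semisimple and $\bu$ is regular unipotent (with $p$ good in the last case). Refining a result of Hansen \cite{hansen} over $\Q$, he also showed that the classes $[\cl{X(w)}]$ form a basis of the Chow group of $\B$ over $\Z[1/|G^F|_{p'}]$. In this article we give simpler proofs of these four theorems under the same hypotheses (Theorems \ref{dl:class}, \ref{dl:basis} and \ref{reg:class}). We also recover his count of the components of $\Y_{w,\bs}$ and $\Y_{w,\bu}$, and his criteria for two elements of $W$ to give the same class. No result of \cite{kim} is used.

As in \cite{kim}, the classes are obtained by pulling back the class of a $G$-orbit closure in $\B\times\B$ along a graph. (This is also the method of \cite{hp} in the $K$-theory of $GL_n/B$. For $\bs$ there is a recent proof by degeneration \cite{kss}, which gives $K$-classes as well.) We simplify three things. First, all questions of transversality are settled by one smooth morphism, and the powers of $q$ come from the projection formula, so no local multiplicity has to be computed. Second, the basis theorem follows from the observation that the span of the classes is an ideal containing $1$. This replaces the study of the Chow groups of $G^F\backslash X(w)$ and of its coverings. Third, $\bs$ and $\bu$ are handled together by a dimension estimate on Schubert cells. This replaces the point counts in Hecke algebras, the reduction modulo $p$, and Lusztig's homogeneity theorem, and in good characteristic it applies to any regular element.

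Several of the ideas have earlier sources. The operators $\partial_w$ are those of \cite{bgg} and \cite{demazure}; see \cite{wz} for their use in computing classes of Bruhat strata. The smooth morphism is the device behind Kleiman's transversality theorem \cite{kleiman}. The line bundles in our proof of the basis theorem occur in \cite[\S 9]{dl}, and Pieri-type formulas and a variable Frobenius parameter are used for Ekedahl-Oort strata in \cite{eg}. Lusztig \cite{lu:two} studies $\Y_{w,\bs}$ on open Schubert cells. He and La \cite{hela} prove irreducibility for all regular elements and all $w$ of full support, by a cell-by-cell estimate close to Proposition \ref{reg:cells} which they obtain by counting points. The passage to a Levi subgroup follows \cite{kim}.

\section{Notations and definitions}

We fix a Borel subgroup $B=TU$ with maximal torus $T$ and unipotent radical $U$, and identify $\B$ with $G/B$. The Lie algebras of $G,B,U$ are $\fg,\fb,\fn$. We write $S\subset W$ for the simple reflections, $\ell$ for the length, $\leq$ for the Bruhat order, $w_0$ for the longest element, and $\nu=\ell(w_0)=\dim\B$. For $w\in W$ let $\supp(w)=\{s\in S\mid s\leq w\}$. For $I\subset S$, the corresponding parabolic subgroups are $W_I\subset W$ and $P_I\supset B$.

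Let $C_w=BwB/B$, and let $\cO_w\subset\B\times\B$ be the $G$-orbit of $(B,wB)$. Closures are given the reduced structure. Thus $\cl{\cO_w}=\bigsqcup_{v\leq w}\cO_v$, and the first projection makes it a locally trivial bundle over $\B$ with fiber $\cl{C_w}$. The two projections of $\B\times\B$ are $p_1$ and $p_2$.

\begin{defn}
For a morphism $\varphi:\B\to\B$ and $w\in W$, let
$$\Y_{w,\varphi}=\{x\in\B\mid (x,\varphi(x))\in\cO_w\},\qquad Z_{w,\varphi}=(id,\varphi)^{-1}(\cl{\cO_w}),$$
where $Z_{w,\varphi}$ is the scheme-theoretic inverse image. If $\varphi$ is a Frobenius morphism $F$ we write $X(w)=\Y_{w,F}$. If $\varphi$ is the action of $g\in G$ we write $\Y_{w,g}$ and $Z_{w,g}$.
\end{defn}

Let $A=\bigoplus_i A^i$ be the Chow ring of $\B$, graded by codimension. We put $A_R=A\otimes R$ for a ring $R$, and let $\int:A\to\Z$ be the degree of the zero-dimensional part. Set
$$\xi_w=[\cl{C_{w_0w}}]\in A^{\ell(w)}.$$
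For a character $\lambda\in X^*(T)$, let $\cL_\lambda=G\times^B\kk_\lambda$ and $h_\lambda=c_1(\cL_\lambda)$. We use the following classical facts; see \cite{demazure} for the first two and \cite[1.2]{dl} for the third.
\begin{enumerate}[({A}1)]
\item The classes $[\cl{C_w}]$ form a $\Z$-basis of $A$, and $\int\xi_u\cdot[\cl{C_v}]=\delta_{u,v}$. The Chow ring of $\B\times\B$ is $A\otimes A$, and $G$ acts trivially on $A$.
\item The ring $A_\Q$ is generated by $A^1_\Q$, which is spanned by the $h_\lambda$.
\item If $\ell(uw)=\ell(u)+\ell(w)$, the natural map $\cO_u\times_\B\cO_w\to\cO_{uw}$ is an isomorphism. Otherwise $BuBwB$ is a union of double cosets $BzB$ with $\ell(z)<\ell(u)+\ell(w)$.
\end{enumerate}

\section{Class of an orbit closure}

\subsection{$[\cl{\cO_w}]$ in terms of Schubert classes}
We regard $\cl{\cO_w}$ as a correspondence, and define $\partial_w:A\to A$ by $\partial_w(a)=p_{2*}(p_1^*a\cdot[\cl{\cO_w}])$. Let
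$$\Pi_w=\{(u,v)\in W\times W\mid uwv^{-1}=w_0,\ \ell(u)+\ell(v)=\ell(w_0)-\ell(w)\}.$$

\begin{prop}\label{orbit}
We have $\partial_w[\cl{C_u}]=[\cl{C_{uw}}]$ if $\ell(uw)=\ell(u)+\ell(w)$, and $\partial_w[\cl{C_u}]=0$ otherwise. Moreover,
$$[\cl{\cO_w}]=\sum_{u\in W}\xi_u\times\partial_w[\cl{C_u}]=\sum_{(u,v)\in\Pi_w}\xi_u\times\xi_v.$$
\end{prop}
\begin{proof}
Since $\cl{\cO_w}\to\B$ is locally trivial, $p_1^*[\cl{C_u}]\cdot[\cl{\cO_w}]$ is the class of the closure of the irreducible variety $\{(x,y)\in\cO_w\mid x\in C_u\}$, of dimension $\ell(u)+\ell(w)$. By (A3), $p_2$ maps this variety isomorphically onto $C_{uw}$ if the lengths add, and onto a set of smaller dimension if they do not. This proves the first assertion. The first expansion now follows from (A1), and the second is obtained by writing $uw=w_0v$.
\end{proof}

\subsection{Intersection of $\cl{\cO_w}$ with a graph}
Let $\varphi:\B\to\B$ be any morphism. We need two lemmas.

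\begin{lemma}\label{proper}
Suppose $\dim Z_{v,\varphi}\leq\ell(v)$ for all $v\in W$. Then each component of $Z_{w,\varphi}$ has dimension $\ell(w)$, and $\Y_{w,\varphi}$ is dense in $Z_{w,\varphi}$. If $Z_{w,\varphi}$ is also generically reduced, then
$$[\cl{\Y_{w,\varphi}}]=\sum_{(u,v)\in\Pi_w}\xi_u\cdot\varphi^*\xi_v.$$
\end{lemma}
\begin{proof}
The map $(id,\varphi)$ is a regular embedding of codimension $\nu$, and $\dim\cl{\cO_w}=\nu+\ell(w)$. So each component of $Z_{w,\varphi}$ has dimension at least $\ell(w)$, hence exactly $\ell(w)$. The complement of $\Y_{w,\varphi}$ is the union of the $Z_{v,\varphi}$ with $v<w$, which has smaller dimension. Finally, $(id,\varphi)^*[\cl{\cO_w}]$ is the sum of the components, each with a multiplicity between $1$ and the length of $Z_{w,\varphi}$ at its generic point \cite[Proposition 7.1(a)]{fulton}. Now apply Proposition \ref{orbit}.
\end{proof}

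\begin{lemma}\label{smooth}
Let $(H,C)$ be either $(G,\B)$ or $(B,C_v)$. Suppose that $\varphi(C)\subset C$, and that for every $x\in C$ the map
\begin{equation}\label{eq:tangent}
\Lie H\to T_{\varphi(x)}C,\qquad \eta\mapsto\eta\cdot\varphi(x)-d\varphi(\eta\cdot x)
\end{equation}
is surjective. Then
$$\mu:H\times C\to C\times C,\qquad (h,x)\mapsto(hx,h\varphi(x))$$
is smooth. Consequently
$$\dim(Z_{w,\varphi}\cap C)\leq\dim\big(\cl{\cO_w}\cap(C\times C)\big)-\dim C,$$
and $Z_{w,\varphi}\cap C$ is reduced if $C$ is open in $\B$.
\end{lemma}
\begin{proof}
The differential of $\mu$ at $(1,x)$ sends $(\eta,\theta)$ to $(\eta\cdot x+\theta,\ \eta\cdot\varphi(x)+d\varphi(\theta))$. Its image maps onto the first factor, and taking $\theta=-\eta\cdot x$ shows that it contains the second factor. So this differential is surjective. By $H$-equivariance $\mu$ is smooth everywhere, of relative dimension $\dim H-\dim C$. As $\cl{\cO_w}$ is $G$-stable, we have an equality of schemes
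$$\mu^{-1}\big(\cl{\cO_w}\cap(C\times C)\big)=H\times(Z_{w,\varphi}\cap C).$$
This gives the inequality. If $C$ is open, the left side is smooth over an open subscheme of $\cl{\cO_w}$, and is therefore reduced.
\end{proof}

\section{Class of a Deligne-Lusztig variety}

Throughout this section $p>0$, the group $G$ is defined over $\F_q$ with geometric Frobenius $F$, and $B$ and $T$ are $F$-stable. The action of $F$ on $W$ is written $v\mapsto\act{F}v$.

\subsection{$[\cl{X(w)}]$ in terms of Schubert classes}
The morphism $F$ maps $\cl{C_u}$ onto $\cl{C_{\act{F}u}}$. Its degree there is $q^{\ell(u)}$, as on any subvariety of dimension $\ell(u)$. By the projection formula,
$$\int F^*\xi_{\act{F}v}\cdot[\cl{C_u}]=q^{\ell(u)}\int\xi_{\act{F}v}\cdot[\cl{C_{\act{F}u}}]=q^{\ell(u)}\delta_{u,v}.$$
In other words,
\begin{equation}\label{eq:frob}
F^*\xi_{\act{F}v}=q^{\ell(v)}\xi_v.
\end{equation}
This gives the first formula \cite[Theorem 3.10]{kim}.

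\begin{thm}\label{dl:class}
For every $w\in W$,
$$[\cl{X(w)}]=\sum_{\substack{u,v\in W\\ uw\act{F}v^{-1}=w_0\\ \ell(u)+\ell(v)=\ell(w_0)-\ell(w)}}q^{\ell(v)}\,[\cl{C_{w_0u}}]\cdot[\cl{C_{w_0v}}].$$
\end{thm}
\begin{proof}
Since $dF=0$, Lemma \ref{smooth} applies with $(H,C)=(G,\B)$. It shows that each $Z_{w,F}$ is reduced of dimension at most $\ell(w)$. The formula follows from Lemma \ref{proper} and \eqref{eq:frob}.
\end{proof}

\subsection{The classes $[\cl{X(w)}]$ as a basis of the Chow group}
We now let $q$ vary. For $t\in\C$, let $f_t$ be $F^*$ followed by multiplication by $(t/q)^i$ on $A^i_\C$. This is a ring endomorphism of $A_\C$. Hence
$$\psi_t:A_\C\otimes A_\C\to A_\C,\qquad a\times b\mapsto a\cdot f_t(b)$$
is a ring homomorphism. Put
$$x_w(t)=\psi_t[\cl{\cO_w}]=\sum_{(u,\act{F}v)\in\Pi_w}t^{\ell(v)}\xi_u\xi_v.$$
Then $x_w(q)=[\cl{X(w)}]$, $x_w(0)=[\cl{C_{w^{-1}}}]$, and $x_{w_0}(t)=1$.

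Let $\tau$ be the automorphism of $X^*(T)$ given by $\lambda\circ F=q\tau(\lambda)$. As $F^*\cL_\lambda=\cL_{\lambda\circ F}$, we have $f_t(h_\lambda)=t\,h_{\tau\lambda}$. Define
$$R(t)=\prod_{w\in W}\det\big(t\tau-w\mid X^*(T)\big)\in\Z[t].$$

\begin{lemma}\label{dl:ideal}
If $t\in\C$ and $R(t)\neq0$, then the $x_w(t)$ span $A_\C$.
\end{lemma}
\begin{proof}
Let $M$ be their span. On $\cO_w\simeq G/(B\cap wBw^{-1})$, the $G$-equivariant line bundles $p_2^*\cL_\lambda$ and $p_1^*\cL_{w\lambda}$ are isomorphic, because $T$ acts on both fibers at $(B,wB)$ by $w\lambda$. Hence $(p_2^*h_\lambda-p_1^*h_{w\lambda})\cdot[\cl{\cO_w}]$ is represented by a divisor of $\cl{\cO_w}$ supported on $\cl{\cO_w}-\cO_w$, that is, by a combination of the $\cl{\cO_v}$ with $v<w$. Applying $\psi_t$, we obtain
$$(t\,h_{\tau\lambda}-h_{w\lambda})\cdot x_w(t)\in M\qquad\text{for all }\lambda\in X^*(T),\ w\in W.$$
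By assumption $t\tau-w$ is invertible on $X^*(T)\otimes\C$, so $A^1_\C\cdot x_w(t)\subset M$ for every $w$. By (A2), $M$ is an ideal. It contains $x_{w_0}(t)=1$.
\end{proof}

From this we deduce the basis theorem \cite[Theorem 3.11]{kim}. Here $|G^F|_{p'}$ is the prime-to-$p$ part of $|G^F|$.

\begin{thm}\label{dl:basis}
The determinant of the matrix expressing the classes $[\cl{X(w)}]$ in the Schubert basis divides a power of $|G^F|_{p'}$. Hence these classes form a basis of $A_{\Z[1/|G^F|_{p'}]}$.
\end{thm}
\begin{proof}
Let $D(t)\in\Z[t]$ be the determinant of the matrix expressing the $x_w(t)$ in the Schubert basis. Since $x_w(0)=[\cl{C_{w^{-1}}}]$, we have $D(0)=\pm1$, so $D$ is primitive. By Lemma \ref{dl:ideal} every complex root of $D$ is a root of $R$. So $D$ divides some power $R^n$ in $\Q[t]$, and also in $\Z[t]$ by Gauss's lemma. Thus $D(q)$ divides $R(q)^n$.

Each factor $\det(q\tau-w)$ of $R(q)$ is, up to sign, the number of $F$-fixed points of an $F$-stable maximal torus of $G$ \cite[\S3.3]{carter}. It therefore divides $|G^F|$. It is congruent to $\pm1$ modulo $q$, so it divides $|G^F|_{p'}$.
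\end{proof}

\begin{rmk}
The roots of $R$ are eigenvalues of the automorphisms $\tau^{-1}w$, which have finite order. So the proof also shows that $D$ is, up to sign, a product of cyclotomic polynomials.
\end{rmk}

\section{An analogue corresponding to a regular element}

In this section $p$ is arbitrary, and $p=0$ counts as good. An element $g\in G$ is \emph{regular} if $\dim Z_G(g)=\dim T$. We call $g$ \emph{admissible} if it is regular, and either $g$ is semisimple or $p$ is good for $G$. Put
$$y_w=\sum_{(u,v)\in\Pi_w}\xi_u\xi_v\in A.$$
We say that $G$ satisfies $(*)$ if it is a product of general linear groups and of adjoint simple groups not of type A. We use the following standard facts about conjugacy classes. The last one is needed only in \S\ref{sec:comp}.
\begin{enumerate}[({B}1)]
\item An element is regular if and only if it has finitely many fixed points on $\B$. A regular unipotent element has exactly one. If $\bs\in T$ is regular, then no root is trivial on $\bs$, and the fixed points of $\bs$ are the $vB$ with $v\in W$. (See \cite{steinberg}.)
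\item If $G$ satisfies $(*)$ and $p$ is good, then $\dim\ker(1-\Ad g)=\dim Z_G(g)$ for all $g\in G$. (For $GL_n$ this is clear. For the other factors $p$ is very good; see \cite{richardson} or \cite[Theorem 1.2]{bmrt}.)
\item If $p$ is good and $\bu\in U$ is regular, then $Z_G(\bu)=Z(G)Z_U(\bu)$ and $Z_U(\bu)$ is connected. (See \cite[\S4]{springer}.)
\end{enumerate}
The scheme $Z_{w,g}$ depends only on the image of $g$ in the adjoint group, and by (B1) so does regularity. Passing to the adjoint group and replacing each factor $PGL_n$ by $GL_n$, we may therefore assume $(*)$ whenever we wish. We can lift $g$ so that it remains semisimple or unipotent if it was so. Also $Z_{w,hgh^{-1}}=hZ_{w,g}$, so we are free to conjugate $g$ into $B$.

\subsection{Intersection of $Z_{w,g}$ with Schubert cells}

\begin{lemma}\label{reg:tangent}
Suppose $G$ satisfies $(*)$ and $g\in B$ is admissible. Then the hypothesis of Lemma \ref{smooth} holds for $\varphi=g$ and $(H,C)=(B,C_v)$, for every $v\in W$.
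\end{lemma}
\begin{proof}
The map $1-\Ad g$ sends $\fb$ into $\fn$. Its kernel on $\fg$ has dimension $\dim T$, by (B1) if $g$ is semisimple and by (B2) otherwise. Since $\dim\fb=\dim T+\dim\fn$, we get $(1-\Ad g)\fb=\fn$. Now \eqref{eq:tangent} is the map $\eta\mapsto((1-\Ad g)\eta)\cdot gx$, and $\fn\cdot gx$ is the whole tangent space of $C_v$ at $gx$.
\end{proof}

\begin{prop}\label{reg:cells}
Let $g\in B$ be admissible. Then
\begin{enumerate}[(a)]
\item $\dim Z_{w,g}\leq\ell(w)$, and $Z_{w,g}\cap C_{w_0}$ is reduced;
\item if $\supp(w)=S$ and $v\neq w_0$, then $\dim(Z_{w,g}\cap C_v)<\ell(w)$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $(*)$. The first projection $\cl{\cO_w}\cap(C_v\times C_v)\to C_v$ is $B$-equivariant, and its fiber over $vB$ is $v\cl{C_w}\cap C_v$. So Lemmas \ref{smooth} and \ref{reg:tangent} give
$$\dim(Z_{w,g}\cap C_v)\leq\dim(v\cl{C_w}\cap C_v)\leq\ell(w),$$
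together with reducedness on the open cell. This proves (a). For (b), choose $s\in S$ with $vs>v$. The point $vsB$ lies in $v\cl{C_w}$ because $s\leq w$, and it does not lie in $\cl{C_v}$. Hence $v\cl{C_w}\cap\cl{C_v}$ is a proper closed subset of the irreducible variety $v\cl{C_w}$, and the second inequality above is strict.
\end{proof}

\subsection{$[\cl{\Y_{w,g}}]$ in terms of Schubert classes}
We begin with two cases in which no multiplicity appears.

\begin{prop}\label{reg:full}
Let $g$ be admissible. If $\supp(w)=S$, or if $g$ is semisimple, then $[\cl{\Y_{w,g}}]=y_w$.
\end{prop}
\begin{proof}
We have $g^*=id$ on $A$. By Lemma \ref{proper} and Proposition \ref{reg:cells}(a), it is enough to show that $Z_{w,g}$ is generically reduced.

If $\supp(w)=S$, take $g\in B$. Every component has dimension $\ell(w)$, so by Proposition \ref{reg:cells}(b) it meets the open cell $C_{w_0}$, where $Z_{w,g}$ is reduced. If $g$ is semisimple, take $g\in T$. The open sets $nC_{w_0}$ with $n\in N_G(T)$ cover $\B$, and $Z_{w,g}\cap nC_{w_0}=n(Z_{w,n^{-1}gn}\cap C_{w_0})$ is reduced because $n^{-1}gn\in T$ is again regular.
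\end{proof}

Now let $w$ be arbitrary. Put $I=\supp(w)$ and $P=P_I$, and let $\pi:\B\to G/P$ be the projection. Let $L$ be the reductive quotient of $P$, whose flag variety is $P/B$, and let $\iota:P/B\to\B$ be the inclusion. A superscript $L$ indicates objects attached to $L$ and $w\in W_I$.

Every element of a parabolic subgroup lies in one of its Borel subgroups, so $\pi$ maps the fixed points of $g$ on $\B$ onto those on $G/P$. By (B1), the number $n_I(g)$ of the latter is finite for regular $g$. It is $|W/W_I|$ for regular semisimple $g$, and $1$ for regular unipotent $g$.

\begin{thm}\label{reg:class}
Let $g$ be admissible and $I=\supp(w)$. Then
$$[\cl{\Y_{w,g}}]=n_I(g)\,\frac{|W_I|}{|W|}\sum_{\substack{u,v\in W\\ uwv^{-1}=w_0\\ \ell(u)+\ell(v)=\ell(w_0)-\ell(w)}}[\cl{C_{w_0u}}]\cdot[\cl{C_{w_0v}}].$$
In particular, $[\cl{\Y_{w,\bs}}]=y_w$ for $\bs$ regular semisimple in any characteristic, and $[\cl{\Y_{w,\bu}}]=\frac{|W_I|}{|W|}\,y_w$ for $\bu$ regular unipotent in good characteristic.
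\end{thm}
\begin{proof}
If $(x,gx)\in\cO_w$ then $\pi(x)=\pi(gx)$, so $\Y_{w,g}$ lies over the fixed points of $g$ on $G/P$. For such a point $hP$, let $g_h\in L$ be the image of $h^{-1}gh\in P$. Then
\begin{equation}\label{eq:levi}
\Y_{w,g}=\bigsqcup_{hP\in(G/P)^g}h\,\iota(\Y^L_{w,g_h}).
\end{equation}
The element $g_h$ has finitely many fixed points on $P/B$, so it is regular. It is semisimple if $g$ is, and a good prime for $G$ is good for $L$. So $g_h$ is admissible. As $w$ has full support in $W_I$, Proposition \ref{reg:full} for $L$ shows that the closure of each piece of \eqref{eq:levi} has class $\iota_*y_w^L$. Therefore
$$[\cl{\Y_{w,g}}]=n_I(g)\,\iota_*y^L_w.$$
Apply this to a regular semisimple element. By Proposition \ref{reg:full} for $G$, we find $y_w=|W/W_I|\,\iota_*y_w^L$, and the theorem follows.
\end{proof}

The two special cases are \cite[Theorems 4.12 and 5.11]{kim}.

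\subsection{The number of components of $\Y_{w,g}$}\label{sec:comp}
The morphism $\mu$ also yields \cite[Theorems 4.6 and 4.15, Proposition 5.7]{kim}.

\begin{prop}\label{reg:comp}
Let $g$ be regular semisimple, or regular unipotent with $p$ good. Then $\cl{\Y_{w,g}}=\bigsqcup_{v\leq w}\Y_{v,g}$ has $n_I(g)$ irreducible components, each of class $\frac{|W_I|}{|W|}\,y_w$.
\end{prop}
\begin{proof}
The description of the closure is given by Lemma \ref{proper}. By \eqref{eq:levi} and the preceding proof, it remains to show that $Z_{w,g}$ is irreducible when $\supp(w)=S$. We may assume $(*)$, and that $g\in T$ or $g\in U$. The scheme $Z_{w,g}$ contains the point $B$, and $Z'=Z_{w,g}\cap C_{w_0}$ is dense in it by Proposition \ref{reg:cells}(b). The morphism
$$\mu:B\times Z'\to\cl{\cO_w}\cap(C_{w_0}\times C_{w_0})$$
is smooth, hence open, and its target is irreducible. So it suffices to show that its nonempty fibers are irreducible.

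If $\mu(b,x)=\mu(b',x')$, then $bgb^{-1}$ and $b'gb'^{-1}$ are elements of $gU$ which agree at the point $bx$. They are equal, since $U$ acts freely on $C_{w_0}$. Thus the fiber through $(b,x)$ is $\{(bz,z^{-1}x)\mid z\in Z_B(g)\}$. The group $Z_B(g)$ is connected: it is $T$ in the semisimple case, and in the unipotent case we use (B3) and the fact that $Z(G)$ is connected under $(*)$.
\end{proof}

\subsection{Coincidences among the classes $[\cl{\Y_{w,g}}]$}
By Theorem \ref{reg:class}, the following implies \cite[Propositions 4.9 and 4.10]{kim}, for every admissible element.

\begin{prop}\label{reg:equal}
We have $y_w=y_{w^{-1}}$. If $\supp(w)\cap\supp(w')=\emptyset$, then $y_{ww'}=y_{w'w}$.
\end{prop}
\begin{proof}
The first equality holds because exchanging $u$ and $v$ takes $\Pi_w$ to $\Pi_{w^{-1}}$.

For the second, identify $a\in A_\Q$ with the operator of multiplication by $a$. By Proposition \ref{orbit} and (A1),
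$$\int a\,y_z=\sum_{u\in W}\int\xi_u\cdot a\,\partial_z[\cl{C_u}]=\Tr(a\,\partial_z)\qquad(z\in W).$$
Since the supports are disjoint, $ww'$ and $w'w$ have length $\ell(w)+\ell(w')$. So $\partial_{ww'}=\partial_{w'}\partial_w$ and $\partial_{w'w}=\partial_w\partial_{w'}$ by Proposition \ref{orbit}. By (A1) and (A2), it suffices to prove that $\Tr(a\,\partial_w\partial_{w'})=\Tr(a\,\partial_{w'}\partial_w)$ when $a$ is a monomial in the divisor classes $\xi_s$, $s\in S$.

The class $\xi_s$ is pulled back from $G/P_{S-\{s\}}$. If $s\notin\supp(z)$, the two maps from $\cl{\cO_z}$ to this variety coincide, so $\xi_s$ commutes with $\partial_z$. We can therefore write $a=bb'$, where $b$ commutes with $\partial_w$ and $b'$ commutes with $\partial_{w'}$. Then
$$\Tr(a\,\partial_w\partial_{w'})=\Tr(b'\partial_w\,b\,\partial_{w'})=\Tr(b\,\partial_{w'}\,b'\partial_w)=\Tr(a\,\partial_{w'}\partial_w).\qedhere$$
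\end{proof}

\section{Example: type A}

We illustrate the two main arguments for $G=GL_3$.

\begin{example}[The determinant]
Let $F$ be split. In agreement with the table in \cite[\S6]{kim}, we have $x_{w_0}(t)=[\B]$ and
\begin{align*}
x_{id}(t)&=(1+t)(1+t+t^2)[\cl{C_{id}}], & x_{s_i}(t)&=(1+t+t^2)[\cl{C_{s_i}}]\quad(i=1,2),\\
x_{s_1s_2}(t)&=t[\cl{C_{s_1s_2}}]+[\cl{C_{s_2s_1}}], & x_{s_2s_1}(t)&=[\cl{C_{s_1s_2}}]+t[\cl{C_{s_2s_1}}].
\end{align*}
So $D(t)=\pm(1-t)(1+t)^2(1+t+t^2)^3$. The factors of $R(t)$ are $(t-1)^3$, $(t-1)(t^2-1)$ and $t^3-1$, and every root of $D$ is among their roots, as Lemma \ref{dl:ideal} requires.
\end{example}

\begin{example}[Regular elements]
Take $w=s_1$, so that $G/P_I$ is the variety of planes in $\kk^3$ and $y_{s_1}=3[\cl{C_{s_1}}]$. A regular element $g$ with $m$ distinct eigenvalues preserves exactly $m$ planes. Theorem \ref{reg:class} gives $[\cl{\Y_{s_1,g}}]=m[\cl{C_{s_1}}]$. The values $m=3$ and $m=1$ cover the regular semisimple and regular unipotent cases, and $m=2$ corresponds to regular elements of neither kind.
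\end{example}

\begin{thebibliography}{BMRT10}

\bibitem[BGG73]{bgg} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem[BMRT10]{bmrt} M. Bate, B. Martin, G. R\"ohrle and R. Tange, \emph{Complete reducibility and separability}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4283--4311.

\bibitem[Car85]{carter} R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[Dem74]{demazure} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem[DL76]{dl} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[EG04]{eg} T. Ekedahl and G. van der Geer, \emph{Cycle classes of the E-O stratification on the moduli of abelian varieties}, arXiv:math/0412272.

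\bibitem[Ful98]{fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Han99]{hansen} S.~H. Hansen, \emph{The geometry of Deligne-Lusztig varieties; higher-dimensional AG codes}, Ph.D. thesis, University of Aarhus, 1999.

\bibitem[HL25]{hela} X. He and R. La, \emph{Lusztig varieties for regular elements}, arXiv:2501.15827.

\bibitem[HP19]{hp} T. Hudson and D. Peters, \emph{On the K-theoretic fundamental classes of Deligne-Lusztig varieties}, arXiv:1904.08168.

\bibitem[Kim20]{kim} D. Kim, \emph{Homology class of a Deligne-Lusztig variety and its analogs}, Int. Math. Res. Not. (2020), no.~4, 1246--1280. Statement numbers refer to arXiv:1603.09295.

\bibitem[Kle74]{kleiman} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[KSS26]{kss} A. Knutson, M. Sanchez and M. Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

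\bibitem[Lus21]{lu:two} G. Lusztig, \emph{Two partitions of a flag manifold}, arXiv:2103.01174.

\bibitem[Ric67]{richardson} R.~W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. (2) \textbf{86} (1967), 1--15.

\bibitem[Spr66]{springer} T.~A. Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES \textbf{30} (1966), 115--141.

\bibitem[Ste65]{steinberg} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem[WZ18]{wz} T. Wedhorn and P. Ziegler, \emph{Tautological rings of Shimura varieties and cycle classes of Ekedahl-Oort strata}, arXiv:1811.04843.

\end{thebibliography}

\end{document}
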